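# The superposition principle on metric spaces: a necessary and sufficient condition on the algebra of observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stepanov and Trevisan proved that solutions of the continuity equation on a metric space, tested against an algebra of Lipschitz functions, are superpositions of integral curves, provided that the algebra satisfies certain density conditions. We replace these conditions by one that is necessary and sufficient. Under the same condition we prove superposition principles for singular fluxes with measure sources, and for reaction terms that are merely integrable.

## 1. Introduction

### Setting

Throughout, $(E,d)$ is a complete separable metric space and $\mathcal A\subset \mathrm{Lip}_b(E)$ is a subalgebra containing the constants. Measures are finite, nonnegative and Borel unless called signed. The asymptotic Lipschitz constant
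$$\operatorname{lip}f(x)=\inf_{r>0}\operatorname{Lip}(f|_{B_r(x)})$$
is upper semicontinuous in $x$.

A **solution** is a triple $(\mu,V,v)$. Here $\mu=dt\otimes\mu_t$ is a measure on $[0,1]\times E$, the map $V:\mathcal A\to L^1(\mu)$ is linear, $0\le v\in L^1(\mu)$, and every $f\in\mathcal A$ satisfies
$$|Vf|\le v\operatorname{lip}f\quad\mu\text{-a.e.},\tag{1.1}$$
$$\frac d{dt}\int f\,d\mu_t=\int Vf(t,\cdot)\,d\mu_t\quad\text{in }\mathcal D'(0,1).\tag{1.2}$$
The Leibniz rule for $V$ is automatic (Lemma 2.1). We call the solution *continuous* if $t\mapsto\mu_t$ is narrowly continuous on $[0,1]$.

A **lift** of a solution is a measure $\eta$ on $C([0,1];E)$, concentrated on absolutely continuous curves, such that $\theta_t$ has law $\mu_t$ for a.e. $t$ and, for each $f\in\mathcal A$,
$$(f\circ\theta)'(t)=Vf(t,\theta_t)\quad\text{for }dt\otimes\eta\text{-a.e. }(t,\theta).\tag{1.3}$$
For a continuous solution, $\theta_t$ then has law $\mu_t$ for every $t$.

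### Previous results

Lifts exist for vector fields on $\mathbb R^n$ [AGS, §8.2], on $\mathbb R^{\mathbb N}$ [AT] and on separable Banach spaces [AFMS].

For general metric spaces and algebras, the best result I know is that of Stepanov and Trevisan [ST, Theorem 3.4]. It says that every continuous solution has a lift if $\mathcal A$ satisfies their approximation hypothesis $(\mathcal A_1)$, or their hypotheses $(\mathcal A_2)$ and $(B)$. Their proof, which uses completeness and separability, extends $V$ to a normal current in space-time. The resulting lift has finite mean length. Both $(\mathcal A_1)$ and $(\mathcal A_2)$ include weak\* sequential density:

**(S)** Every $f\in\mathrm{Lip}_b(E)$ is the pointwise limit of a sequence $f_n\in\mathcal A$ with $\sup_n(\|f_n\|_\infty+\operatorname{Lip}f_n)<\infty$.

I know of no earlier characterization of the algebras for which lifts exist. For the related question of density in Sobolev energy, Savaré [Sav] gave a sufficient condition, and Fornasier, Savaré and Sodini [FSS] gave a criterion for a fixed reference measure.

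The equation itself has been generalized in two directions.

* **Singular flux.** Almi, Rossi and Savaré [ARS] prove a superposition principle for minimal singular fluxes in $\mathbb R^n$. Abedi, Li and Schultz [ALS] formulate this equation on metric spaces, for $\mathcal A=\mathrm{Lip}_b(E)$. Their main theorem gives a path measure with the right marginals, but does not relate its paths to the given flux.
* **Reaction.** Following [Man, BCF], Almi and Sodini [AS] represent solutions of $\partial_t\mu+\operatorname{div}(V\mu)=w\mu$ in $\mathbb R^n$ by weighted curves, assuming $V,w\in L^2(\mu)$. They propose the extension to separable Banach spaces as further work.

### New results

Say that a measure $m$ on $E$ **joins** $x$ to $y$ if
$$|f(y)-f(x)|\le\int\operatorname{lip}f\,dm\qquad\text{for all }f\in\mathcal A .$$
Define two pseudodistances with values in $[0,\infty]$:
$$\rho(x,y)=\inf\{m(E): m\text{ joins }x\text{ to }y\},$$
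$$d_{\mathcal A}(x,y)=\sup\{f(y)-f(x):f\in\mathcal A,\ \operatorname{lip}f\le1\text{ on }E\}.$$
The second is modelled on Connes' distance formula. Clearly $d_{\mathcal A}\le\rho$.

**Theorem 1.** *Every solution has a lift if and only if every sequence $(x_n)$ in $E$ satisfies*
$$\sum_n\rho(x_n,x_{n+1})<\infty\ \Longrightarrow\ \sum_n d(x_n,x_{n+1})<\infty.\tag{R}$$
*If $E$ is compact, (R) is also equivalent to the existence of a lift for every continuous solution.*

The next theorem characterizes, on any $E$, the conclusion that the proof in [ST] yields.

**Theorem 2.** *For $0<C<\infty$ the following are equivalent.*

* (a) $d\le C\rho$.
* (b) *Every solution has a lift with $|\dot\theta|(t)\le Cv(t,\theta_t)$ a.e.*
* (c) *For every measure $m$ on $E$ and every $f\in\mathrm{Lip}_b(E)$, there are $f_n\in\mathcal A$ with $f_n\to f$ and $(\operatorname{lip}f_n-C\operatorname{lip}f)^+\to0$ in $L^1(m)$.*

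*Each of the following is equivalent to the validity of (a) for some $C$.*

* (d) *Every continuous solution has a lift with $\int\operatorname{length}(\theta)\,d\eta<\infty$.*
* (e) *Every continuous solution extends to a solution for the algebra $\mathrm{Lip}_b(E)$, possibly with a larger $v$.*

*In that case the extension of $V$ is unique, and every lift satisfies (1.3) for all $f\in\mathrm{Lip}_b(E)$.*

Recall that $E$ is quasiconvex if, for some $\Lambda$, any two points $x,y$ are connected by a curve of length at most $\Lambda d(x,y)$.

**Theorem 3.**

1. *Condition (S) alone implies (a) for some $C$.*
2. *If $E$ is compact, then $\rho=d_{\mathcal A}$.*
3. *If $E$ is compact and quasiconvex, then every continuous solution has a lift if and only if (S) holds.*

Thus
$$\text{hypotheses of [ST, Theorem 3.4]}\ \Rightarrow\ \text{(S)}\ \Rightarrow\ \text{(a)}\ \Rightarrow\ \text{(R)}.$$
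Section 9 shows that the last two implications are strict. For noncompact $E$, the necessity of (R) is proved using a solution that may be discontinuous at $t=1$. If only continuous solutions are allowed there, the characterization we obtain is that of (d).

Condition (R) also suffices for both generalized equations. A **path** in a Polish space $X$ is a continuous map $z:[0,\ell]\to X$ with $0\le\ell<\infty$. Paths form a Polish space when identified with the pairs $(\ell,z(\cdot\wedge\ell))$. The **occupation measure** of a measure $\eta$ on paths is
$$m_\eta=\int z_\#(\mathcal L^1|_{[0,\ell]})\,d\eta(z).$$

**Theorem 4 (singular flux and sources).** *Assume (R). Let $\mu,\lambda,\alpha,\beta$ be measures on $[0,1]\times E$, and let $V:\mathcal A\to L^1(\lambda)$ be linear with $|Vf|\le\operatorname{lip}f$. Suppose that $\partial_t\mu+\operatorname{div}(V\lambda)=\alpha-\beta$, in the sense that*
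$$\int\varphi'f\,d\mu+\int\varphi\,Vf\,d\lambda=\int\varphi f\,d(\beta-\alpha)\qquad(\varphi\in C^1([0,1]),\ f\in\mathcal A).$$
*Put $m=\mu+\lambda$, $a=d\mu/dm$ and $bf=(1-a)Vf$. Then there are measures $\eta,\eta^\circ$ on absolutely continuous paths $z=(\tau,\gamma)$ in $[0,1]\times E$ such that:*

1. *$m_\eta+m_{\eta^\circ}=m$;*
2. *for each $f\in\mathcal A$, $(\eta+\eta^\circ)$-almost every path satisfies $\tau'=a\circ z$ and $(f\circ\gamma)'=(bf)\circ z$ a.e.;*
3. *$\eta$ has initial law $\alpha$ and final law $\beta$;*
4. *the initial and final laws of $\eta^\circ$ agree, and $\tau$ is constant on $\eta^\circ$-almost every path.*

So $\eta$ carries all of $\mu$, and $\eta^\circ$ describes flux that circulates at frozen times. No minimality is assumed. For $\mathcal A=\mathrm{Lip}_b(E)$ this is closely related to the decomposition of normal currents [Sm, PS], which we do not use.

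A **weighted curve** is a pair $(k,\theta)$, where $k:[0,1]\to[0,\infty)$ is absolutely continuous with $\int_0^1k=1$, and $\theta:\{k>0\}\to E$ is locally absolutely continuous. We identify it with the probability measure $k_t\,dt\otimes\delta_{\theta_t}$ on $[0,1]\times E$.

**Theorem 5 (integrable reaction).** *Assume (R). Let $(\mu_t)_{t\in[0,1]}$ be narrowly continuous, let $V$ and $v\in L^1(\mu)$ be as in (1.1), and let $w\in L^1(\mu)$. Suppose that*
$$\frac d{dt}\int f\,d\mu_t=\int(Vf+wf)\,d\mu_t\quad\text{in }\mathcal D'(0,1)\qquad(f\in\mathcal A).$$
*Then there is a measure $P$, concentrated on weighted curves, such that $\mu_t=\int k_t\delta_{\theta_t}\,dP$ for every $t$. For each $f\in\mathcal A$, $P$-almost every weighted curve satisfies*
$$k'_t=w(t,\theta_t)k_t,\qquad (f\circ\theta)'(t)=Vf(t,\theta_t)\qquad\text{a.e. on }\{k>0\}.$$

On a separable Banach space, the smooth cylindrical functions with bounded values and derivatives satisfy $d_{\mathcal A}\ge d$, by Hahn–Banach. So Theorem 5 gives the extension proposed in [AS]. It also lowers their integrability assumption from $L^2$ to $L^1$, which appears to be new even in $\mathbb R^n$.

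Apart from textbook analysis, the proofs use only the superposition principle in $\mathbb R^{\mathbb N}$, stated in Section 3.

## 2. Preliminary lemmas

We write $u\in W^{1,1}$ when $u$ agrees a.e. with an absolutely continuous function.

**Lemma 2.1.** *Let $m$ be a measure on $E$ or on a product $Y\times E$. If $V:\mathcal A\to L^1(m)$ is linear and $|Vf|\le v\operatorname{lip}f$ with $v\in L^1(m)$, then $V1=0$ and $V(fg)=fVg+gVf$.*

*Proof.* The first claim is clear. Apply the bound to $(f-p)(g-q)$. Almost everywhere, for all rational $p,q$,
$$|V(fg)-pVg-qVf|\le v\,\big(|f-p|\operatorname{lip}g+|g-q|\operatorname{lip}f\big).$$
At each such point let $p$ and $q$ tend to the values of $f$ and $g$. ∎

The next lemma is a duality argument of the kind used in metric Sobolev theory; compare [LP].

**Lemma 2.2.** *Let $m$ be a measure on $E$, and let $L:\mathcal A\to\mathbb R$ be linear with $L(f)\le\int\operatorname{lip}f\,dm$. Then there is a linear map $b:\mathcal A\to L^\infty(m)$ with $|bf|\le\operatorname{lip}f$ and $\int bf\,dm=L(f)$.*

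*Proof.* Consider the vector space of simple maps $u=\sum_i1_{B_i}f_i$ from $E$ to $\mathcal A$, where $(B_i)$ is a finite Borel partition. It carries the seminorm $p(u)=\sum_i\int_{B_i}\operatorname{lip}f_i\,dm$. By Hahn–Banach, $L$ extends from the constant maps to this space with $|L|\le p$.

For fixed $f$, the set function $B\mapsto L(1_Bf)$ is additive, and its modulus is at most $\int_B\operatorname{lip}f\,dm$. It is therefore a signed measure with a density $bf$ with respect to $m$. This $b$ has the required properties. ∎

The null set in (1.1) depends on $f$, and $\mathcal A$ need not be separable in the Lipschitz norm. The next lemma deals with this.

**Lemma 2.3.** *There is a countable set $\mathcal A_0\subset\mathcal A$ with the following property. Whenever $x,y,m$ satisfy $|f(y)-f(x)|\le\int\operatorname{lip}f\,dm$ for all $f\in\mathcal A_0$, the measure $m$ joins $x$ to $y$. In particular, $\mathcal A_0$ separates points if $\mathcal A$ does.*

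*Proof.* Take a dense sequence $(x_i)$ and a countable base $(U_j)$ that includes $E$. Put
$$\Theta(f)=\big((f(x_i))_i,(\operatorname{Lip}(f|_{U_j}))_j\big)\in\mathbb R^{\mathbb N}\times\mathbb R^{\mathbb N}.$$
The target is separable and metrizable. So we can choose a countable $\mathcal A_0$ with $\Theta(\mathcal A_0)$ dense in $\Theta(\mathcal A)$.

Given $f\in\mathcal A$, take $f_n\in\mathcal A_0$ with $\Theta(f_n)\to\Theta(f)$. Then $\operatorname{Lip}f_n$ is bounded and $f_n\to f$ pointwise. For $x\in U_j$ we have $\limsup_n\operatorname{lip}f_n(x)\le\operatorname{Lip}(f|_{U_j})$. Hence $\limsup_n\operatorname{lip}f_n\le\operatorname{lip}f$ everywhere. By the reverse Fatou lemma, the inequality passes from $f_n$ to $f$. For the last claim take $m=0$. ∎

We fix such a set $\mathcal A_0$.

**Lemma 2.4.** *Assume (R). Then $\mathcal A$ separates points. Moreover, there are no sequences of points $x_n\ne y_n$ with*
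$$\sum_n\rho(x_n,x_{n+1})<\infty\qquad\text{and}\qquad\rho(x_n,y_n)\le2^{-n}\min\{1,d(x_n,y_n)\}.$$

*Proof.* Given such sequences, make $\lceil1/d(x_n,y_n)\rceil$ round trips from $x_n$ to $y_n$ and back, and then move to $x_{n+1}$. The round trips at stage $n$ add at most $4\cdot2^{-n}$ to the $\rho$-sum and at least $2$ to the $d$-sum. This contradicts (R).

If $\mathcal A$ did not separate $x\neq y$, then $\rho(x,y)=0$, and we could take $x_n=x$, $y_n=y$. ∎

Let $I$ be a compact interval and $\gamma:I\to E$ a Borel map. We say that $0\le g\in L^1(I)$ **controls** $\gamma$ if, for every $f\in\mathcal A_0$,
$$f\circ\gamma\in W^{1,1}(I)\qquad\text{and}\qquad|(f\circ\gamma)'|\le g\cdot(\operatorname{lip}f)\circ\gamma\quad\text{a.e.}$$

**Lemma 2.5.** *Suppose that $g$ controls $\gamma$. There is a set $T\subset I$ of full measure, equal to $I$ if $\gamma$ is continuous, such that for $s<t$ in $T$ and all $f\in\mathcal A$,*
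$$|f(\gamma_t)-f(\gamma_s)|\le\int_s^tg_r\operatorname{lip}f(\gamma_r)\,dr,\qquad\rho(\gamma_s,\gamma_t)\le\int_s^tg .\tag{2.1}$$
*If (R) holds, then $\gamma$ agrees a.e. with an absolutely continuous curve.*

*Proof.* Let $T$ be the set where every $f\circ\gamma$ with $f\in\mathcal A_0$ equals its continuous representative. Lemma 2.3, applied to $m=\gamma_\#(g1_{[s,t]}\mathcal L^1)$, gives (2.1).

Assume (R) and put $G(s,t)=|\int_s^t(1+g)|$. We claim that $d(\gamma_s,\gamma_t)\le M\,G(s,t)$ on $T\times T$ for some $M$. Otherwise there are $s_n,t_n\in T$ with
$$d(\gamma_{s_n},\gamma_{t_n})>2^nG(s_n,t_n).$$
Subdividing at points of $T$ and using the triangle inequality, we may also assume $G(s_n,t_n)\le2^{-n}$. Both inequalities survive passage to a subsequence. So by compactness of $I$ we may assume $G(s_n,s_{n+1})\le2^{-n}$. By (2.1), the points $x_n=\gamma_{s_n}$ and $y_n=\gamma_{t_n}$ contradict Lemma 2.4.

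This proves the claim. Since $E$ is complete, $\gamma|_T$ extends to $I$ with the same bound. ∎

## 3. Sufficiency of (R)

We use the following result, and the idea of applying it through a countable family of observables, both from Ambrosio and Trevisan.

**Theorem [AT, Theorem 7.1].** *Let $(\sigma_t)$ be a narrowly continuous curve of probability measures on $\mathbb R^{\mathbb N}$, and let $c_i\in L^1(dt\otimes\sigma_t)$, $i\in\mathbb N$, be Borel functions. Suppose that*
$$\frac d{dt}\int\psi\,d\sigma_t=\sum_i\int c_i\,\partial_i\psi\,d\sigma_t\quad\text{in }\mathcal D'(0,1)$$
*for all smooth cylindrical $\psi$ with bounded values and derivatives. Then there is a probability measure on $C([0,1];\mathbb R^{\mathbb N})$ with marginals $\sigma_t$, concentrated on curves $\omega$ whose coordinates are absolutely continuous and satisfy $\omega_i'(t)=c_i(t,\omega(t))$ a.e.*

**Proposition 3.1.** *Let $X$ be Polish and let $\mathcal B\subset C_b(X)$ be a unital algebra that separates points. Let $\nu=dt\otimes\nu_t$, with $\nu_t$ a probability measure for a.e. $t$. Let $W:\mathcal B\to L^1(\nu)$ be linear and satisfy the Leibniz rule. Suppose that $\frac d{dt}\int F\,d\nu_t=\int WF\,d\nu_t$ in $\mathcal D'(0,1)$ for all $F\in\mathcal B$.*

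*Then there is a jointly measurable $X$-valued process $Z$ such that $Z_t$ has law $\nu_t$ for a.e. $t$ and, for each $F\in\mathcal B$, almost surely*
$$F\circ Z\in W^{1,1}(0,1),\qquad(F\circ Z)'(t)=WF(t,Z_t)\quad\text{a.e.}\tag{3.1}$$

*Proof.* Choose $F_1,F_2,\ldots\in\mathcal B$ that separate points, and such that the pairs $(F_i,WF_i)$ are dense in the graph of $W$ in $L^1(\nu)^2$. This is possible because the complement of the diagonal in $X^2$ is Lindelöf and $L^1(\nu)$ is separable.

The map $J=(F_i)_i$ is a continuous injection of $X$ into the compact set $K=\prod_i[-\|F_i\|_\infty,\|F_i\|_\infty]$. By the Lusin–Souslin theorem, $J(X)$ is Borel and $J^{-1}$ is Borel on it. Put $c_i(t,Jx)=WF_i(t,x)$, and $c_i(t,\cdot)=0$ off $J(X)$.

By the Leibniz rule, $\sigma_t=J_\#\nu_t$ satisfies the equation of the cited theorem for polynomials $\psi$. By $C^1$ approximation on compact boxes, it does so for all smooth cylindrical $\psi$. On one set of times of full measure, $t\mapsto\int\psi\,d\sigma_t$ is uniformly continuous for every polynomial with rational coefficients. Since $K$ is compact, $\sigma_t$ therefore has a narrowly continuous representative.

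Apply the cited theorem. Put $Z_t(\omega)=J^{-1}(\omega(t))$ if $\omega(t)\in J(X)$, and let $Z_t(\omega)$ be a fixed point otherwise. By Fubini, almost surely $\omega(t)\in J(X)$ for a.e. $t$. Hence $Z$ has the stated marginals, and (3.1) holds for each $F_i$.

For general $F$, choose indices $i_n$ with
$$\sum_n\big(\|F_{i_n}-F\|_{L^1(\nu)}+\|WF_{i_n}-WF\|_{L^1(\nu)}\big)<\infty.$$
Almost surely, $F_{i_n}(Z_t)\to F(Z_t)$ and $WF_{i_n}(t,Z_t)\to WF(t,Z_t)$ in $L^1(0,1)$. This gives (3.1). ∎

**Proof that (R) gives lifts.** Let $(\mu,V,v)$ be a nonzero solution. Testing with $1$ shows that $\mu_t(E)$ is a.e. constant, and we normalize it to $1$. By Lemmas 2.1 and 2.4, Proposition 3.1 applies with $X=E$ and $\mathcal B=\mathcal A$.

Since $\mathcal A_0$ is countable, almost surely $g_t=v(t,Z_t)$ is integrable and controls $Z$. By Lemma 2.5, $Z$ agrees for a.e. $t$ with an absolutely continuous curve $\theta$.

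For every $t$ and $y$, the number $d(\theta_t,y)\wedge1$ is a limit of time averages of $d(Z_s,y)\wedge1$. So $\theta$ is a random element of $C([0,1];E)$. By Fubini and (3.1), its law is a lift. ∎

## 4. Stationary flows and the proof of Theorem 4

Let $X$ be Polish and $\mathcal B\subset C_b(X)$ a unital algebra. A **flow** $(m,W,\alpha,\beta)$ consists of measures $m,\alpha,\beta$ on $X$ and a linear map $W:\mathcal B\to L^1(m)$ that satisfies the Leibniz rule and
$$\int WF\,dm=\int F\,d(\beta-\alpha)\qquad(F\in\mathcal B).\tag{4.1}$$
In particular $\alpha(X)=\beta(X)$.

As in the Dacorogna–Moser construction (see [San]), put
$$\nu_s=m+(1-s)\alpha+s\beta,\qquad h_s=\frac{dm}{d\nu_s}\in[0,1]\qquad(0\le s\le1).$$
Using densities with respect to $m+\alpha+\beta$, we take $h$ jointly Borel. Then
$$\frac d{ds}\int F\,d\nu_s=\int h_s\,WF\,d\nu_s .$$
We call $(\nu,hW)$ the **interpolation** of the flow. If $X=E$, $\mathcal B=\mathcal A$ and $|Wf|\le\operatorname{lip}f$, then $(\nu,hW,h)$ is a continuous solution.

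A measure $\eta$ on paths **follows** the flow if $m_\eta\le m$ and, for each $F\in\mathcal B$ and $\eta$-a.e. $z$, the function $F\circ z$ is absolutely continuous with derivative $(WF)\circ z$.

**Lemma 4.1.** *Assume that $\mathcal B$ separates points. Let $\pi$ be a measure on $C([0,1];X)$ with marginals $\nu_s$. Suppose that, for each $F\in\mathcal B$ and $\pi$-a.e. $z$, the function $F\circ z$ is absolutely continuous with derivative $h_s(z_s)WF(z_s)$. Then some measure $\eta$ on paths follows the flow and has initial law $\alpha$ and final law $\beta$.*

*Proof.* *Step 1: change of time.* Put $r(s)=\int_0^sh_u(z_u)\,du$ and $\ell=r(1)$. A countable subset of $\mathcal B$ separates points, so $\pi$-a.e. $z$ is constant on each level set of $r$. Thus $z=\hat z\circ r$ for a unique map $\hat z:[0,\ell]\to X$.

This map is continuous, because $r$ is a quotient map. It depends measurably on $z$, because $\hat z(u)=z(\min\{s:r(s)=u\})$.

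Let $\hat\pi$ be the law of $\hat z$. Its initial law is $m+\alpha$ and its final law is $m+\beta$. The substitution $u=r(s)$ shows that $m_{\hat\pi}=\int_0^1h_s\nu_s\,ds=m$ and that $\hat\pi$ follows the flow.

*Step 2: concatenation.* Disintegrate $\hat\pi=\int\hat\pi_x\,d(m+\alpha)(x)$ according to the initial point. Let $Q(x,\cdot)$ be the final law of $\hat\pi_x$, so that $(m+\alpha)Q=m+\beta$. Put $\kappa=d\beta/d(m+\beta)$.

Start at a point $x$ distributed according to $\alpha$, and run a path with law $\hat\pi_x$. At its endpoint $y$, stop with probability $\kappa(y)$. Otherwise run a path with law $\hat\pi_y$, and continue in the same way.

Let $\alpha_n$ be the law of the starting point of piece $n$, restricted to the event that this piece is run. Then $\alpha_0=\alpha$ and $\alpha_{n+1}=(1-\kappa)(\alpha_nQ)$. If $\sum_{n\le N}\alpha_n\le m+\alpha$, then
$$\sum_{n\le N+1}\alpha_n\le\alpha+(1-\kappa)(m+\beta)=m+\alpha .$$
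By induction, $\sum_n\alpha_n\le m+\alpha$. Hence the procedure stops almost surely, and the laws of the pieces add up to at most $\hat\pi$.

The law $\eta$ of the concatenated path therefore follows the flow. Its initial law is $\alpha$. Its final law is
$$\sum_n\kappa\,(\alpha_nQ)\le\kappa\,(m+\beta)=\beta.$$
Both sides have mass $\alpha(X)$, so they are equal. ∎

**Proposition 4.2.** *Assume (R). Let $Y\subset\mathbb R^n$ be a compact box and $m$ a measure on $X=Y\times E$. Let $a\in L^1(m;\mathbb R^n)$ and $0\le v\in L^1(m)$, and let $b:\mathcal A\to L^1(m)$ be linear with $|bf|\le v\operatorname{lip}f$. On the algebraic tensor product $\mathcal B=C^1(Y)\otimes\mathcal A$ define*
$$W(\varphi f)=f\,a\cdot\nabla\varphi+\varphi\,bf .$$
*If (4.1) holds, then measures $\pi$ and $\eta$ as in Lemma 4.1 exist, and both are concentrated on absolutely continuous paths.*

*Proof.* The tensor product embeds in $C_b(X)$, so $W$ is well defined. It satisfies the Leibniz rule by Lemma 2.1, and $\mathcal B$ separates points by Lemma 2.4. The case $m+\alpha=0$ is trivial. Otherwise normalize the mass and apply Proposition 3.1 to the interpolation.

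Almost surely, the $Y$-coordinates of $Z$ are in $W^{1,1}$, and the $E$-component is controlled by $h_s(Z_s)v(Z_s)$. This function is integrable, since its integral has expectation $\int v\,dm$. By Lemma 2.5, $Z$ agrees a.e. with an absolutely continuous curve. Let $\pi$ be the law of that curve. Its marginals are $\nu_s$ for a.e. $s$, hence for all $s$ by continuity.

Lemma 4.1 now gives $\eta$. Since $m_\eta\le m$, the $E$-component of $\eta$-a.e. path $z$ is controlled by $v\circ z$. So it is absolutely continuous by Lemma 2.5. The $Y$-coordinates belong to $\mathcal B$, so they are absolutely continuous too. ∎

**Proof of Theorem 4.** Apply Proposition 4.2 with $Y=[0,1]$ and $v=1$ to obtain $\eta$. Integration along the paths gives $\int WF\,dm_\eta=\int F\,d(\beta-\alpha)$. So $m^\circ=m-m_\eta\ge0$ satisfies $\int WF\,dm^\circ=0$ for all $F\in\mathcal B$. Taking $F(t,x)=t$ shows that $a=0$ holds $m^\circ$-a.e.

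Now apply Proposition 4.2 to the flow $(m^\circ,W,0,0)$, for which $\nu_s=m^\circ$ and $h=1$. Let $\eta^\circ$ be the resulting measure $\pi$. All its marginals equal $m^\circ$, and so does its occupation measure. Its paths solve the stated equations, with $\tau'=a\circ z=0$. ∎

## 5. Necessity of (R)

Assume that every continuous solution has a lift.

*Step 1: $\mathcal A$ separates points.* Suppose that it does not separate $x\ne y$. Then $\mu_t=(1-t)\delta_x+t\delta_y$, with $V=0$ and $v=0$, is a continuous solution. Almost every curve of a lift lies in $\{x,y\}$ at all rational times, and so is constant. This contradicts $\mu_0\neq\mu_1$.

*Step 2: if $m$ joins $x$ to $y$, then some path from $x$ to $y$ has duration $\ell\le m(E)$ and is controlled by the constant $1$.* Lemmas 2.2 and 2.1 give a flow $(m,b,\delta_x,\delta_y)$ with $|bf|\le\operatorname{lip}f$. Its interpolation has a lift by assumption. Lemma 4.1 then gives a probability measure $\eta$ on paths from $x$ to $y$ that follows the flow. Almost every path is controlled by $1$, and $\int\ell\,d\eta=m_\eta(E)\le m(E)$. So one of these paths has $\ell\le m(E)$.

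*Step 3.* Let $\sum_n\rho(x_n,x_{n+1})<\infty$. We may assume $x_n\neq x_{n+1}$ for all $n$. Step 2 gives paths from $x_n$ to $x_{n+1}$, controlled by $1$, with total duration $0<L<\infty$. Concatenate them and rescale time. This gives a continuous curve $\gamma:[0,1)\to E$ that visits $x_1,x_2,\ldots$ in order. By (2.1),
$$|f(\gamma_t)-f(\gamma_s)|\le L\int_s^t\operatorname{lip}f(\gamma_r)\,dr\qquad(f\in\mathcal A,\ 0\le s<t<1).$$
For any choice of $\gamma_1$ we therefore have a solution
$$\mu_t=\delta_{\gamma_t},\qquad Vf(t,x)=(f\circ\gamma)'(t),\qquad v=L.$$
If it has a lift, then $\gamma$ agrees on $[0,1)$ with an absolutely continuous curve on $[0,1]$. Hence $\sum_n d(x_n,x_{n+1})<\infty$. This proves (R) when every solution has a lift.

Finally, let $E$ be compact. Each $f\circ\gamma$ is Lipschitz and so has a limit at $1$. By Step 1, $\gamma$ has exactly one cluster point as $t\uparrow1$, and thus converges to it. With this point as $\gamma_1$, the solution above is continuous. This completes the proof of Theorem 1. ∎

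## 6. Proof of Theorem 2

**(a) ⇒ (b).** We use only the weaker inequality
$$d\wedge1\le C\rho.\tag{6.1}$$
It implies (R), so a lift exists. Almost every curve of the lift is controlled by $v(t,\theta_t)$. By (2.1),
$$d(\theta_s,\theta_t)\wedge1\le C\int_s^tv(r,\theta_r)\,dr,$$
which gives the bound on the speed.

**(b) ⇒ (c).** Consider the convex cone
$$\mathcal K=\{(g,G)\in L^1(m)^2:g\in\mathcal A,\ G\ge\operatorname{lip}g\}.$$
It suffices to show that $(f,C\operatorname{lip}f)$ lies in its closure. If it does not, there are $u,q\in L^\infty(m)$ with
$$\int(gu-Gq)\,dm\le0\ \text{ on }\mathcal K,\qquad\int fu\,dm>C\int q\operatorname{lip}f\,dm .$$
Taking $g=0$ shows that $q\ge0$. Taking $G=\operatorname{lip}g$ gives $\int gu\,dm\le\int q\operatorname{lip}g\,dm$ for all $g\in\mathcal A$.

Lemma 2.2 now gives a flow $(qm,b,u^-m,u^+m)$ with $|bg|\le\operatorname{lip}g$. Apply (b) to its interpolation. The resulting lift satisfies
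$$\int fu\,dm=\int\big(f(\theta_1)-f(\theta_0)\big)\,d\eta\le C\int_0^1\!\!\int h_s\operatorname{lip}f\,d\nu_s\,ds=C\int q\operatorname{lip}f\,dm .$$
This is a contradiction.

**(c) ⇒ (a).** Let $m$ join $x$ to $y$. Apply (c) to $f=d(x,\cdot)\wedge d(x,y)$ and the measure $m+\delta_x+\delta_y$. Then
$$d(x,y)=\lim_n\big(f_n(y)-f_n(x)\big)\le\limsup_n\int\operatorname{lip}f_n\,dm\le C\,m(E).$$

**(a) ⇒ (e), and the final assertion.** Fix a solution and $f\in\mathrm{Lip}_b(E)$. Apply (c) to the projection of $(1+v)\mu$ onto $E$. Then $f_n\to f$ in $L^1(\mu)$, and
$$|Vf_n|\le Cv\operatorname{lip}f+v\,(\operatorname{lip}f_n-C\operatorname{lip}f)^+ ,$$
where the last term tends to $0$ in $L^1(\mu)$. By the Dunford–Pettis theorem, a subsequence of $Vf_n$ converges weakly in $L^1(\mu)$. Its limit $u_f$ satisfies $|u_f|\le Cv\operatorname{lip}f$.

Let $\eta$ be any lift. For $\varphi\in C_c^1(0,1)$ and any bounded Borel function $H$ on curves,
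$$\int H(\theta)\int_0^1\big(\varphi'(t)f_n(\theta_t)+\varphi(t)Vf_n(t,\theta_t)\big)\,dt\,d\eta=0 .$$
We may pass to the limit, because $(t,\theta)\mapsto(t,\theta_t)$ maps $dt\otimes\eta$ to $\mu$. Hence
$$(f\circ\theta)'(t)=u_f(t,\theta_t)\quad dt\otimes\eta\text{-a.e.}\tag{6.2}$$
Lifts exist, and (6.2) determines $u_f$ $\mu$-a.e. So $f\mapsto u_f$ is linear and extends $V$. Integrating (6.2) gives (1.2) for $f$. This proves (e).

The algebra $\mathrm{Lip}_b(E)$ satisfies (c) with $C=1$, and hence (b). Any other extension of $V$ therefore has a lift. That lift is also a lift of the original solution, so by (6.2) the two extensions agree.

**(e) ⇒ (d).** Apply (b), for the algebra $\mathrm{Lip}_b(E)$, to the extended solution.

**(d) ⇒ (a) for some $C$.** Suppose that (a) fails for every $C$. Then there are measures $m_n$ joining points $x_n$ to points $y_n$, with
$$d_n:=d(x_n,y_n)>2^nm_n(E).$$
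Let $(m_n,b_n,\delta_{x_n},\delta_{y_n})$ be the flows given by Lemma 2.2. Choose integers $N_n$ so large that $c_n=1/(N_nd_n)$ satisfies $c_n(1+m_n(E))\le2^{-n}$.

Choose disjoint closed intervals $I_n\subset[0,1]$ of positive length. Let $s_n:[0,1]\to[0,1]$ be continuous and piecewise linear, vanish outside $I_n$, and go monotonically from $0$ to $1$ and back exactly $N_n$ times. The curve
$$\mu_t=\sum_nc_n\big(m_n+(1-s_n(t))\delta_{x_n}+s_n(t)\delta_{y_n}\big)$$
is continuous in total variation. Let $p_n$ be the density of $c_n\,dt\otimes m_n$ with respect to $\mu$, and put
$$Vf=\sum_ns_n'\,p_n\,b_nf,\qquad v=\sum_n|s_n'|\,p_n .$$
Then
$$\int v\,d\mu=\sum_n2N_nc_nm_n(E)\le2\sum_n2^{-n}<\infty.$$
Termwise differentiation gives (1.2), so $(\mu,V,v)$ is a continuous solution.

On each of the $2N_n$ intervals $[t',t'']$ on which $s_n$ goes from $0$ to $1$ or back,
$$\mu_{t''}-\mu_{t'}=\pm c_n(\delta_{y_n}-\delta_{x_n}).$$
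Testing with $d(x_n,\cdot)\wedge d_n$ shows that any lift satisfies $\int d(\theta_{t'},\theta_{t''})\,d\eta\ge c_nd_n$. Its mean length is therefore at least $\sum_n2N_nc_nd_n=\infty$. So (d) fails. ∎

## 7. Proof of Theorem 3

**Part 1.** Give $\mathrm{Lip}_b(E)$ the complete norm $\|f\|_\infty+\operatorname{Lip}f$. Let $D$ be the pointwise closure of the unit ball of $\mathcal A$. It is convex, symmetric and norm closed. By (S), its multiples cover $\mathrm{Lip}_b(E)$. By Baire's theorem, $CD$ contains the closed ball of radius $2$ for some $C$.

Every $g\in D$ satisfies $|g(y)-g(x)|\le d_{\mathcal A}(x,y)\le\rho(x,y)$. Taking $g=C^{-1}(d(x,\cdot)\wedge1)$ gives (6.1). As shown in Section 6, this implies (b), and hence (a).

**Part 2.** Put $\Delta=d_{\mathcal A}(x,y)$. We must show that $\rho(x,y)\le\Delta$. If $\Delta=0$, the zero measure joins $x$ to $y$. So assume $0<\Delta<\infty$. The set
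$$U=\{G\in C(E):G\ge\operatorname{lip}f\text{ for some }f\in\mathcal A\text{ with }f(y)-f(x)=1\}$$
is nonempty and convex. It misses the open ball of radius $1/\Delta$ about $0$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\sigma$ with $|\sigma|(E)\le\Delta$ and $\int G\,d\sigma\ge1$ on $U$. Elements of $U$ are nonnegative, so also $\int G\,d|\sigma|\ge1$ on $U$.

The bounded upper semicontinuous function $\operatorname{lip}f$ is a decreasing limit of continuous functions. Hence $\int\operatorname{lip}f\,d|\sigma|\ge1$ whenever $f\in\mathcal A$ and $f(y)-f(x)=1$. By homogeneity, $|\sigma|$ joins $x$ to $y$.

**Part 3.** Condition (S) gives lifts by Part 1 and Theorem 2. Conversely, assume that continuous solutions have lifts. Then (R) holds by Theorem 1.

The arclength measure of a rectifiable curve joins its endpoints. So quasiconvexity gives
$$\rho\le\Lambda d,\qquad \operatorname{Lip}f\le\Lambda\sup_E\operatorname{lip}f\quad(f\in\mathcal A).$$

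We first prove (a) for some $C$. If it fails then, since $E$ is bounded, there are $x_n\ne y_n$ with $\rho(x_n,y_n)\le2^{-n}\min\{1,d(x_n,y_n)\}$. By compactness we may pass to a subsequence with $\sum_n d(x_n,x_{n+1})<\infty$. Since $\rho\le\Lambda d$, this contradicts Lemma 2.4.

By Part 2 we now have $d\le Cd_{\mathcal A}$. We finish with the lattice argument from the Stone–Weierstrass theorem for Lipschitz algebras [W].

Let $g$ be $1$-Lipschitz and let $(x_i)$ be dense in $E$. Since $d\le Cd_{\mathcal A}$, scaling and adding constants gives functions $f_{ij}\in\mathcal A$ that agree with $g$ at $x_i$ and $x_j$ and satisfy $\operatorname{Lip}f_{ij}\le2C\Lambda$. The function $\max_{i\le n}\min_{j\le n}f_{ij}$ agrees with $g$ at $x_1,\dots,x_n$.

The map $\Phi(u)=\max_i\min_ju_{ij}$ is $1$-Lipschitz for the maximum norm on $\mathbb R^{n^2}$. Fix a compact box containing the range of $(f_{ij})_{i,j\le n}$. Mollification followed by $C^1$ approximation gives a polynomial $\Phi_n$ that is $2$-Lipschitz and within $1/n$ of $\Phi$ on this box.

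Then $g_n=\Phi_n((f_{ij})_{i,j\le n})$ belongs to $\mathcal A$. It satisfies $\operatorname{Lip}g_n\le4C\Lambda$ and $|g_n(x_i)-g(x_i)|\le1/n$ for $i\le n$. So $g_n\to g$ uniformly, and (S) holds. ∎

## 8. Proof of Theorem 5

We may assume that $\mu$ is a probability measure on $X=[0,1]\times E$. Write $Lf=Vf+wf$ and $\xi(G)=\int G\,d\xi$, and let $\|\cdot\|_1$ be the norm of $L^1(\mu)$.

*Step 1: the logarithm of the weight as a variable.* This is analogous to Maharam's skew product in ergodic theory. For $N\in\mathbb N$ let $Y=[0,1]\times[0,N]$, with coordinates $(t,y)$. In Proposition 4.2 take
$$m=e^{-y}dy\otimes\mu,\qquad a=(1,w),\qquad b=V.$$
Let $F=\varphi(t,y)f(x)$. For each fixed $y$, the equation and narrow continuity give
$$\int(f\,\partial_t\varphi+\varphi\,Vf)\,d\mu=\int F|_{t=1}\,d\mu_1-\int F|_{t=0}\,d\mu_0-\int wF\,d\mu .$$
Also,
$$\int_0^Ne^{-y}(\partial_yF-F)\,dy=e^{-N}F|_{y=N}-F|_{y=0}.$$
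Together these give $\int WF\,dm=\int F\,d\sigma$ for the signed measure
$$\sigma=e^{-y}dy\otimes(\delta_{t=1}\otimes\mu_1-\delta_{t=0}\otimes\mu_0)+(e^{-N}\delta_{y=N}-\delta_{y=0})\otimes w\mu .$$
So Proposition 4.2 gives a measure $\eta_N$ that follows the flow, with initial law $\sigma^-$ and final law $\sigma^+$. Since $Wt=1$, both $m_{\eta_N}$ and $m$ have mass $\int t\,d\sigma$. Hence $m_{\eta_N}=m$.

The time coordinate of almost every path $z$ has derivative $1$. So we may write the path as $(t,y_t,\theta_t)$ for $t\in[t_-,t_+]$. Put $k_t=e^{y_t}$ on this interval and $k_t=0$ elsewhere, and define
$$\zeta_z=k_t\,dt\otimes\delta_{\theta_t},\qquad j(z)=k_{t_-}1_{\{0<t_-<1\}}+k_{t_+}1_{\{0<t_+<1\}} .$$
Then
$$\int\zeta_z\,d\eta_N=N\mu,\qquad\int j\,d\eta_N=\int_{\{0<t<1\}}e^y\,d|\sigma|=2\|w\|_1 .\tag{8.1}$$
For each $f\in\mathcal A$, almost every path satisfies $(k\,f\circ\theta)'=k\,Lf(t,\theta_t)$ on $[t_-,t_+]$. Consequently
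$$|\zeta_z(\varphi'f+\varphi Lf)|\le\|\varphi\|_\infty\|f\|_\infty\,j(z)\qquad(\varphi\in C_c^1(0,1)).\tag{8.2}$$

*Step 2: normalization and passage to the limit.* Let $P_N$ be the image of $N^{-1}\zeta_z(X)\,\eta_N(dz)$ under $z\mapsto\zeta_z/\zeta_z(X)$. By (8.1), it is a probability measure on $\mathcal P(X)$ with barycentre $\mu$. Define the lower semicontinuous functionals
$$\operatorname{TV}_f(\xi)=\sup\{\xi(\varphi'f):\varphi\in C_c^1(0,1),\ |\varphi|\le1\}.$$
By (8.1), (8.2) and homogeneity,
$$\int|\xi(\varphi'f+\varphi Lf)|\,dP_N\le\frac2N\|\varphi\|_\infty\|f\|_\infty\|w\|_1,\tag{8.3}$$
$$\int\operatorname{TV}_f\,dP_N\le\|Lf\|_1+2\|f\|_\infty\|w\|_1.\tag{8.4}$$

The sequence $(P_N)$ is tight. Indeed, choose compact sets $K_i$ with $\mu(X\setminus K_i)\le\varepsilon4^{-i}$. The set $\{\xi:\xi(X\setminus K_i)\le2^{-i}\text{ for all }i\ge1\}$ is compact, and it has $P_N$-measure at least $1-\varepsilon$.

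Let $P$ be the limit of a subsequence. It also has barycentre $\mu$. Any measure $P'$ with barycentre $\mu$ satisfies
$$\int|\xi(G)-\xi(\tilde G)|\,dP'\le\|G-\tilde G\|_1 .$$
Approximating $G\in L^1(\mu)$ by $\tilde G\in C_b(X)$, we get $\int|\xi(G)|\,dP_N\to\int|\xi(G)|\,dP$ along the subsequence. So by (8.3), for each $f$ and $\varphi$,
$$\xi(\varphi'f+\varphi Lf)=0\quad\text{for }P\text{-a.e. }\xi.\tag{8.5}$$

*Step 3: almost every $\xi$ is concentrated on a graph.* Let $\mathcal F=\{1\}\cup\mathcal A_0\cup\{f^2:f\in\mathcal A_0\}$. Given finite constants $(M_f)_{f\in\mathcal F}$, let $\mathcal C$ be the set of probability measures $k_t\,dt\otimes\delta_{\theta_t}$, with $k$ and $\theta$ Borel, that satisfy $\operatorname{TV}_f\le M_f$ for all $f\in\mathcal F$.

We claim that $\mathcal C$ is closed. Let $\xi^n\in\mathcal C$ converge to $\xi$. For each $f\in\mathcal F$, the functions $k^nf(\theta^n)$ are bounded in $BV(0,1)$. Along a diagonal subsequence they converge, in $L^1$ and a.e., to functions $u_f$. These satisfy $u_1u_{f^2}=u_f^2$ for $f\in\mathcal A_0$.

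The time marginal of $f\xi$ is $u_f\,dt$. So $\xi=u_1\,dt\otimes\xi_t$ with probability measures $\xi_t$, and $u_f=u_1\,\xi_t(f)$. For a.e. $t$ with $u_1(t)>0$, every $f\in\mathcal A_0$ therefore has variance zero under $\xi_t$. Since $\mathcal A_0$ is countable and separates points, $\xi_t$ is a Dirac mass. The bounds on $\operatorname{TV}_f$ persist by lower semicontinuity. This proves the claim.

By (8.4) and Markov's inequality, we can choose the $M_f$ so that $P_N(\mathcal C)\ge1-\varepsilon$ for all $N$. Then $P(\mathcal C)\ge1-\varepsilon$. Since $\varepsilon$ is arbitrary, $P$-a.e. $\xi$ has the form $k_t\,dt\otimes\delta_{\theta_t}$.

*Step 4: regularity.* Apply (8.5) to a countable $C^1$-dense set of functions $\varphi$. For each $f\in\mathcal A$ we find that, $P$-almost surely, $k\,f(\theta)\in W^{1,1}(0,1)$ with derivative $k\,Lf(t,\theta_t)$.

Taking $f=1$ shows that $k$ has an absolutely continuous representative with $k'=wk$. On compact subintervals of $\{k>0\}$, the quotient rule then gives $f\circ\theta\in W^{1,1}$ with derivative $Vf(t,\theta_t)$.

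Since $P$ has barycentre $\mu$, almost surely $\xi(v)<\infty$ and (1.1) holds $\xi$-a.e. for all $f\in\mathcal A_0$. So $v(t,\theta_t)$ controls $\theta$ on these subintervals. By Lemma 2.5, $\theta$ has a locally absolutely continuous representative on $\{k>0\}$.

Finally, let $G\in C_b(E)$. The function $t\mapsto k_tG(\theta_t)$, extended by zero where $k=0$, is continuous. Its values are limits of time averages, so they are measurable in $\xi$. It is bounded by $\|G\|_\infty(1+\xi(|w|))$, which is $P$-integrable. Thus $t\mapsto\int k_tG(\theta_t)\,dP$ is continuous. It equals $\int G\,d\mu_t$ for a.e. $t$, because $P$ has barycentre $\mu$, and hence for every $t$. ∎

## 9. Examples

**Example 1: (a) holds with $C=1$, but (S) fails.** Let $K\subset[0,1]$ be a Cantor set of positive measure, and let $E=K\times[0,1]\subset\mathbb R^2$. Let $\mathcal A$ be generated by the second coordinate and the locally constant functions on $K$. Then $d_{\mathcal A}=\infty$ between different vertical segments, and $d_{\mathcal A}\ge d$ on each segment. So $d\le\rho$.

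For $f\in\mathcal A$, extend $f(\cdot,0)$ affinely across the gaps of $K$. The extension has derivative zero a.e. on $K$. Hence, for $s<t$ in $K$,
$$|f(t,0)-f(s,0)|\le\operatorname{Lip}f\cdot\mathcal L^1([s,t]\setminus K).$$
If (S) held for the first coordinate, we would get $t-s\le M\mathcal L^1([s,t]\setminus K)$ for some $M$. This is false near a density point of $K$.

**A family on intervals.** Let $E\subset\mathbb R$ be a closed interval containing $0$. Let $\Sigma\subset\mathbb R$ be a Borel set such that both $\Sigma$ and its complement have positive measure in every interval. Given a Borel function $\omega:E\to[0,1]$ that is positive a.e., put
$$\phi(x)=\int_0^x(1_\Sigma+\omega1_{\Sigma^c}),\qquad\mathcal A=\{\psi\circ\phi:\psi\in C^1(\mathbb R),\ \psi\text{ and }\psi'\text{ bounded}\}.$$
The essential supremum of $\phi'$ on every interval is $1$. Hence $\operatorname{lip}(\psi\circ\phi)=|\psi'\circ\phi|$, and so $d_{\mathcal A}(x,y)\ge|\phi(x)-\phi(y)|$. The measure $\phi'\mathcal L^1|_{[x,y]}$ joins $x$ to $y$. Therefore
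$$\rho(x,y)=|\phi(x)-\phi(y)|.$$

**Example 2: (R) holds, but (a) fails for every $C$.** Take $E=\mathbb R$ and $\omega(x)=1/(1+|x|)$. Then $\phi$ is a homeomorphism of $\mathbb R$ whose inverse is locally Lipschitz but not Lipschitz. So every solution has a lift. By Theorem 2, some continuous solution does not extend to $\mathrm{Lip}_b(\mathbb R)$. The extension step on which the proof in [ST] rests is thus impossible here.

**Example 3: weak\* density does not suffice.** Take $E=[0,1]$ and $\omega(x)=x$. Suppose that $u\in L^1(0,1)$ annihilates the derivatives of all functions in $\mathcal A$. Then $\phi_\#(u\phi'\mathcal L^1)=0$. Since $\phi$ is injective and $\phi'>0$ a.e., we get $u=0$. So $\mathcal A$ is weak\* dense in $\mathrm{Lip}_b(E)\cong\mathbb R\oplus L^\infty(0,1)$. But $\phi^{-1}$ is not Lipschitz, so (a) fails for every $C$. By Theorem 3, some continuous solution has no lift.

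## References

[AFMS] L. Ambrosio, M. Fornasier, M. Morandotti, G. Savaré, *Spatially inhomogeneous evolutionary games*, Comm. Pure Appl. Math. 74 (2021).

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient flows in metric spaces and in the space of probability measures*, 2nd ed., Birkhäuser, 2008.

[ALS] E. Abedi, Z. Li, T. Schultz, *Continuity equation on metric spaces via measure-valued derivations and BV-Wasserstein curves*, arXiv:2608.28586.

[ARS] S. Almi, R. Rossi, G. Savaré, *The superposition principle for the continuity equation with singular flux*, arXiv:2506.15333.

[AS] S. Almi, G. E. Sodini, *A Lagrangian superposition principle for the continuity equation with reaction*, arXiv:2609.11300.

[AT] L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014).

[BCF] K. Bredies, M. Carioni, S. Fanzon, *A superposition principle for the inhomogeneous continuity equation with Hellinger–Kantorovich-regular coefficients*, arXiv:2007.06964.

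[FSS] M. Fornasier, G. Savaré, G. E. Sodini, *Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces*, arXiv:2209.00974.

[LP] D. Lučić, E. Pasqualetto, *Yet another proof of the density in energy of Lipschitz functions*, arXiv:2311.03119.

[Man] S. Maniglia, *Probabilistic representation and uniqueness results for measure-valued solutions of transport equations*, J. Math. Pures Appl. 87 (2007).

[PS] E. Paolini, E. Stepanov, *Decomposition of acyclic normal currents in a metric space*, J. Funct. Anal. 262 (2012); *Structure of metric cycles and normal one-dimensional currents*, J. Funct. Anal. 264 (2013).

[San] F. Santambrogio, *A Dacorogna–Moser approach to flow decomposition and minimal flow problems*, ESAIM Proc. Surveys 45 (2014).

[Sav] G. Savaré, *Sobolev spaces in extended metric-measure spaces*, in Lecture Notes in Math. 2296, Springer, 2022.

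[Sm] S. K. Smirnov, *Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows*, St. Petersburg Math. J. 5 (1994).

[ST] E. Stepanov, D. Trevisan, *Three superposition principles: currents, continuity equations and curves of measures*, J. Funct. Anal. 272 (2017); arXiv:1512.05109.

[W] N. Weaver, *Lipschitz algebras*, 2nd ed., World Scientific, 2018.
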